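\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\STARS}{\textup{\textsf{STARS}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\tot}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks[2]
\title{\textsf{Counting Crossings with the STARS: Short Proofs of the Regret Bounds \& Fundamental Limits for Trading with Storage}}
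\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online trading with storage, in which a trader facing $T$ i.i.d.\ prices may buy or sell one unit per period and must start and finish empty. \citet{akk} proved that their scenario-averaging policy \STARS{} has regret $O(\log T)$ for finitely many prices, $\widetilde O(T^{\beta/(2\beta+2)})$ for regular continuous prices with no gap at the median, and $\widetilde O(T^{(\beta+1)/(2\beta+4)})$ when there is such a gap. Here $\beta$ measures how thin the distribution is near its median. They also proved that no policy improves on the last exponent. We give short, self-contained proofs of both theorems, with the same hypotheses, scenario counts and logarithmic factors. The upper and lower bounds come from one identity, which says that purchases and sales of the $j$th stored unit alternate. A single Beta integral controls the effect of the deadline, and a variance bound controls the effect of sampling. For finitely many prices with no median gap, the argument improves the guarantee from $O(\log T)$ to $O(1)$.
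\end{abstract}

\section{Introduction}

In most models of online resource allocation, the stock is given at the outset and can only decrease. A battery operator or a commodity merchant is in a different position, since whatever is sold must first have been bought. Such a trader can run out of stock at any time, and each time this happens a valuable sale may be lost.

\citet{akk}, henceforth AKK, study a basic model of this situation. Prices are i.i.d., at most one unit is traded per period, and capacity is proportional to the horizon. Their two theorems concern a trader who starts empty. One bounds the regret of \STARS{}, a policy that values inventory by averaging hindsight optima over simulated futures. The other shows that, for continuous prices with a gap at the median, no policy has a better regret exponent.

The multisecretary problem shows where the difficulty lies. There, the expected loss from one decision is small at every state when many periods remain. With storage, a decision at low inventory can lose a constant amount however distant the deadline is. An analysis must therefore bound the time spent at each inventory level. AKK do so with separate constructions for continuous prices, for atomic prices with a gap and for atomic prices without one. Their lower bound uses a further construction.

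This raises two questions. \textit{(i) Can one elementary principle give all of these bounds?} \textit{(ii) How much must be known about the hindsight value of a stored unit in order to apply it?}

\subsection{Main contributions}

\begin{enumerate}[label={$(\roman*)$},leftmargin=*,itemsep=0.6em]
\item \textit{A short proof of the guarantees for \STARS{}}: Theorem~\ref{thm:upper} contains all three parts of AKK's Theorem~4.3. We work with the sampled policy throughout and charge regret to individual units of storage. Balancing the purchases and sales of each unit gives a recursion for the expected number of visits to each level. Two brief consequences of this recursion, Lemmas~\ref{lem:global} and~\ref{lem:block}, serve every class of distributions.

\item \textit{The fundamental limit from the same identity}: The recursion holds for every policy. Together with two one-period estimates, it proves AKK's Theorem~3.2, stated here as Theorem~\ref{thm:lower}. No hindsight trading plan has to be constructed.

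\item \textit{Bounded regret when the median lies inside an atom}: For finite supports, we show that the loss at all prices is controlled by the uncertainty at the two median edges. When these edges coincide, regret is $O(1)$, where AKK obtain $O(\log T)$.

\item \textit{Key technical step}: In quantile coordinates, the deadline and the capacity together lower the mean value of the $j$th unit by $O(j/\tau)$ when $\tau$ periods remain (Lemma~\ref{lem:coupling}). We prove this by integrating the hitting time theorem over the bias of a random walk. Table~\ref{tab:compare} lists what this and the other steps replace.
\end{enumerate}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.23\textwidth}p{0.43\textwidth}p{0.27\textwidth}@{}}
\toprule
Task & AKK (Appendices B and E--J) & This paper\\
\midrule
Deadline correction & Change of measure and a Stieltjes identity & One Beta integral\\
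Visits near zero, continuous prices & Poisson-equation potentials on two bands, with a separate critical case & Crossing identity\\
Capacity, continuous prices & Comparison lemma and high moments of the stopped inventory & Absorbed in the $j/\tau$ term\\
Sampling error & Transfer from a reference policy; Bernstein and moderate-deviation bounds & Variance of a sample mean\\
Atomic median gap & Runs of corrections, exceptional corrections, summation by parts & Few dyadic blocks reach low inventory\\
Lower bound & Explicit comparator, order statistics, last-return argument & Crossing identity\\
\bottomrule
\end{tabular}
\caption{Steps of the original proofs and their replacements.}
\label{tab:compare}
\end{table}

\subsection{Related literature}

\paragraph{\it Trading with storage.}
The model, the policy and both theorems are due to AKK, whose proofs are the only earlier ones we know of. We keep several of their ideas and prove each in the form we need. These are the description of marginal values by a random walk, the split of compensation into two threshold terms, the role of the constant $\Gamma(1+\alpha)^{1/\alpha}$, product weights on inventory levels, dyadic time blocks, and the logarithmic buffer for atomic prices. Step~3 of Appendix~\ref{app:cont} is essentially their second-moment argument. AKK also count crossings in their atomic analysis. We show that this device can carry the continuous case and the lower bound as well.

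\paragraph{\it Compensated coupling and related models.}
Writing regret as a sum of one-step compensations is the method of \citet{vera}. \citet{bray} ties these compensations to the fluctuations of hindsight shadow prices. \citet{besbes} introduce the simulation-based policy that \STARS{} specializes, and classify distributions by their mass near gaps. \citet{chen} study an initially empty system with exogenous replenishment. \citet{correa} and \citet{aggarwal} study buying and selling through competitive ratios.

\paragraph{\it Level crossings and first passage.}
Equating upcrossings with downcrossings is a classical method in queueing theory; see \citet{brill}. The outside results we use are textbook facts about simple random walk \citep{feller,hoeffding,hofstad}, stated in Appendix~\ref{app:facts}.

\section{Model and Price Distributions}

\subsection{Policies and regret}
Fix $\rho\in(0,1)$. For a horizon $T\ge2$, the capacity is $B=\lceil\rho T\rceil$. The prices $p_1,\ldots,p_T$ are independent draws from a known distribution $F$ on $[0,1]$. After seeing $p_t$, the trader picks $x_t\in\{-1,0,1\}$, pays $p_tx_t$, and moves to inventory $y_t=y_{t-1}+x_t$. We take $y_0=y_T=0$, so feasibility means $0\le y_t\le B\wedge(T-t)$.

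The $\sigma$-field $\F_t$ contains the prices and the policy's randomization through period $t$. This randomization is drawn afresh each period, independently of the prices, and an online policy has $x_t$ measurable with respect to $\F_t$. Its regret $\Reg(\pi)$ is the expected amount by which the best feasible plan for the realized prices outearns it.

We write $\tau=\tau_t=T-t+1$, so that $B\ge\rho\tau$. The letters $c,C$ denote positive constants that depend only on $F$ and $\rho$ and may change from line to line.

\subsection{Median geometry}
Let $F^{-1}(q)=\inf\{p:F(p)\ge q\}$. The \emph{median edges} are $a^-=F^{-1}(1/2)$ and $a^+=\lim_{q\downarrow1/2}F^{-1}(q)$, and the \emph{median gap} is $\Delta=a^+-a^-$. We use the distribution classes of AKK.

\begin{definition}[Finite atomic distributions]
$F$ is finite atomic if its support is finite.
\end{definition}

\begin{definition}[Regular continuous distributions]\label{def:regular}
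Let $\beta\ge0$ and $\alpha=1/(\beta+1)$. We call $F$ regular with parameter $\beta$ if it has a bounded density and there are $c_\pm>0$ such that
\[
 F^{-1}(1/2\pm z)=a^\pm\pm c_\pm z^\alpha(1+o(1))\qquad\text{as }z\downarrow0.
\]
For $\beta=0$, the $o(1)$ terms are required to be $O(z^\eta)$ for some $\eta>0$.
\end{definition}

For regular $F$ we put $r=1+\alpha\in(1,2]$. The two regret exponents are then
\[
 \frac{\beta}{2\beta+2}=\frac{1-\alpha}{2}\qquad\text{and}\qquad
 \frac{\beta+1}{2\beta+4}=\frac1{2r},
\]
and the second is strictly larger than the first.

\section{The Spectrum of Fundamental Limits}

We first state the limit that applies to every policy.

\begin{theorem}[AKK, Theorem 3.2]\label{thm:lower}
Let $F$ be regular with parameter $\beta\ge0$ and gap $\Delta>0$. There are $c>0$ and $T_0$, depending only on $F$ and $\rho$, such that every feasible online policy $\pi$, randomized or not, satisfies $\Reg(\pi)\ge cT^{(\beta+1)/(2\beta+4)}$ for all $T\ge T_0$.
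\end{theorem}

To see where the exponent comes from, fix an inventory level $H$. Each period spent below $H$ costs at least order $H^{-r}$, because the value of a unit there is uncertain. An unbiased inventory spends about $H\sqrt T$ periods in this range, at total cost $H^{-\alpha}\sqrt T$. To stay away, the trader must forgo about $\sqrt T$ sales at higher levels. Each forgone sale loses $\Delta$ with probability at least of order $H/\sqrt T$, at total cost $H$. The two costs agree when $H=T^{1/(2r)}$. Appendix~\ref{app:lower} gives the proof.

\section{Analysis of \STARS{}}

\subsection{The policy and its marginal values}
For $0\le y\le B\wedge(T-t)$, let $V_{t+1}(y)$ be the largest profit obtainable from $p_{t+1},\ldots,p_T$, in hindsight, by a trader who holds $y$ units after period $t$. In period $t$, \STARS{} simulates $K_t$ independent copies of these future prices, where $K_t$ is $\F_{t-1}$-measurable. It averages the corresponding functions $V_{t+1}$ to get $\widehat V_{t+1}$, and takes a feasible action $x$ maximizing $-p_tx+\widehat V_{t+1}(y_{t-1}+x)$. Our analysis allows any rule for breaking ties.

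The hindsight value of the $j$th unit is
\[
 W_t(j)=V_{t+1}(j)-V_{t+1}(j-1),\qquad 1\le j\le B\wedge(T-t).
\]
We set $W_t(j)=-1$ for larger $j$ and $W_t(0)=2$. These two values lie outside the price range and so encode the constraints. Write $\lambda_t(j)=\E W_t(j)$, and let $\hl_t(j)$ be the average of $W_t(j)$ over the scenarios.

\begin{proposition}\label{prop:walk}
Fix the future prices $p_{t+1},\ldots,p_T$.
\begin{enumerate}[label=$(\alph*)$]
\item $W_t(j)$ is nonincreasing in $j$. For $1\le j\le B\wedge(T-t)$ it equals one of the future prices.
\item Let $u\in[-1,1]$ and $0\le j\le B+1$. Start a walk at $j$, and move it up at each future price $\le u$ and down at each future price $>u$. Then $W_t(j)>u$ if and only if the walk reaches $0$ by period $T$ without first visiting $B+1$.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:walk}.

\subsection{Performance guarantees}

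\begin{theorem}[AKK, Theorem 4.3, with part (a) sharpened]\label{thm:upper}
Suppose $K_t\ge(T-t+1)^2$ for every $t$. There is $C=C(F,\rho)$ such that the following hold for all $T\ge2$.
\begin{enumerate}[label=$(\alph*)$]
\item If $F$ is finite atomic, then $\Reg(\STARS)\le C\log T$. If also $\Delta=0$, then $\Reg(\STARS)\le C$.
\item If $F$ is regular and $\Delta=0$, then $\Reg(\STARS)$ is at most $C\log^2T$ for $\beta=0$, and at most $CT^{\beta/(2\beta+2)}$ for $\beta>0$.
\item If $F$ is regular and $\Delta>0$, then $\Reg(\STARS)$ is at most $CT^{1/4}\log T$ for $\beta=0$, and at most $CT^{(\beta+1)/(2\beta+4)}$ for $\beta>0$.
\end{enumerate}
\end{theorem}
Appendix~\ref{app:cont} proves (b) and (c) together, and Appendix~\ref{app:atomic} proves (a).

\subsection{Proof ideas: compensation and level crossings}\label{sec:ideas}

Number the units of storage $1,\ldots,B$. Unit $j$ is \emph{active} in period $t$ if $y_{t-1}\in\{j-1,j\}$, and $N_t(j)$ is the indicator of this event. The policy \emph{keeps} unit $j$ if $y_t\ge j$. At most two units are active, and the current action affects no others. Define
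\begin{align*}
 \gamma_t(j)&=\Pp(y_t\ge j\mid\F_{t-1}),\\
 R_t(j)&=\E\bigl[(W_t(j)-p_t)^+\one\{y_t<j\}+(p_t-W_t(j))^+\one\{y_t\ge j\}\bigm|\F_{t-1}\bigr].
\end{align*}
Thus $\gamma_t(j)$ is the probability of keeping the unit, and $R_t(j)$ is the expected cost of deciding wrongly about it. For any array $f=f_t(j)$, write
\[
 \tot{f}=\E\sum_{t=1}^T\sum_{j=1}^BN_t(j)f_t(j).
\]
A \emph{predictable interval} is a random set $I$ of consecutive periods with $\{t\in I\}\in\F_{t-1}$ for all $t$. Its visit counts are $\nu_y(I)=\E\sum_{t\in I}\one\{y_{t-1}=y\}$. Note that $\E\sum_{t\in I}N_t(j)=\nu_{j-1}(I)+\nu_j(I)$.

\begin{proposition}\label{prop:main}
Fix a feasible online policy $\pi$.
\begin{enumerate}[label=$(\alph*)$]
\item $\Reg(\pi)=\tot{R}$.
\item If $\pi$ is \STARS{}, it keeps an active unit $j$ when $p_t<\hl_t(j)$, and does not when $p_t>\hl_t(j)$.
\item For every predictable interval $I$ and every unit $j$,
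\begin{equation}\label{eq:cross}
 \E\sum_{t\in I}N_t(j)\gamma_t(j)=\nu_j(I)+\delta_j(I),\qquad\text{where }\delta_j(I)\le\Pp(I\ne\emptyset).
\end{equation}
If $I=\{1,\ldots,m\}$, then $\delta_j(I)=\Pp(y_m\ge j)$, which is zero for $m=T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The realized regret is the telescoping sum of the compensations $V_t(y_{t-1})-[-p_tx_t+V_{t+1}(y_t)]$. Up to a term that does not depend on the action, the bracket equals
\[
 \sum_{j\text{ active}}(W_t(j)-p_t)\one\{y_t\ge j\}.
\]
Since $W_t$ is nonincreasing and is negative on units that may not be kept, it is feasible to keep exactly the active units with $W_t(j)>p_t$. This choice attains $V_t(y_{t-1})$. Subtracting and taking expectations gives (a). The same maximization with $\hl_t$ in place of $W_t$ gives (b). For (c), sum the identity
\[
 N_t(j)\one\{y_t\ge j\}=\one\{y_{t-1}=j\}+\bigl(\one\{y_t\ge j\}-\one\{y_{t-1}\ge j\}\bigr)
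\]
over $t\in I$ and take expectations. The last term telescopes.
\end{proof}

Part (a) is the compensated coupling of \citet{vera}, written unit by unit. Part (c) is the \emph{crossing identity}. To see how it is used, suppose that $\gamma_t(j)\ge b_j$ at all times. Over the whole horizon, \eqref{eq:cross} gives $\nu_{j-1}\le\frac{1-b_j}{b_j}\nu_j$, so an upward bias makes low levels rare. The bound $\gamma_t(j)\ge b_j$ fails near the deadline, and Lemma~\ref{lem:global} charges the visits to the shortfall $(b_j-\gamma_t(j))^+$.

Without a median gap, this shortfall is small enough to sum directly. A gap adds one term to it. To bound that term we show that, while about $n$ periods remain, each low level is visited $O(\sqrt n)$ times. This is Lemma~\ref{lem:block}, which also follows from \eqref{eq:cross}.

\section{Conclusion}

We have derived the regret guarantees for \STARS{} and the lower bound for median gaps from one crossing identity. The price distribution enters mainly through one-period estimates of the cost and the probability of keeping a unit. For finite atomic prices without a gap, the same argument gives bounded regret. It does not decide whether the logarithm is necessary for atomic prices with a gap, or whether another policy can remove the factor $\log T$ from Theorem~\ref{thm:upper}(c) when $\beta=0$.

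\section*{AI usage disclosure}
This paper, including its proofs, was written by Claude, an AI system. It has not been refereed or formally verified.

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}
\bibitem[Aggarwal et~al.(2026)]{aggarwal}
G.~Aggarwal, A.~Gupta, Y.~Wang, and M.~Zhao. Asymmetric trading prophets. arXiv:2607.01516, 2026.
\bibitem[Anunrojwong et~al.(2026)]{akk}
J.~Anunrojwong, A.~Kumar, and R.~Kumar. Trading with the STARS: Algorithm design \& spectrum of fundamental limits for trading with storage. arXiv:2610.07285, 2026.
\bibitem[Besbes et~al.(2025)]{besbes}
O.~Besbes, Y.~Kanoria, and A.~Kumar. Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. \emph{Operations Research}, 73(3):1273--1288, 2025.
\bibitem[Bray(2025)]{bray}
R.~L. Bray. Logarithmic regret in multisecretary and online linear programs with continuous valuations. \emph{Operations Research}, 73(4):2188--2203, 2025.
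\bibitem[Brill and Posner(1977)]{brill}
P.~H. Brill and M.~J.~M. Posner. Level crossings in point processes applied to queues: Single-server case. \emph{Operations Research}, 25(4):662--674, 1977.
\bibitem[Chen et~al.(2026)]{chen}
Y.~Chen, Y.~Zhou, B.~Mo, J.~Ying, Y.~Ruan, and Z.~Ye. Online linear programming with replenishment. arXiv:2601.14629, 2026.
\bibitem[Correa et~al.(2023)]{correa}
J.~Correa, A.~Cristi, P.~D\"utting, M.~Hajiaghayi, J.~Olkowski, and K.~Schewior. Trading prophets. In \emph{Proceedings of the 24th ACM Conference on Economics and Computation}, pages 490--510, 2023.
\bibitem[Feller(1968)]{feller}
W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~I, Chapters III and XIV. Wiley, third edition, 1968.
\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.
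\bibitem[van~der Hofstad and Keane(2008)]{hofstad}
R.~van~der Hofstad and M.~Keane. An elementary proof of the hitting time theorem. \emph{American Mathematical Monthly}, 115(8):753--756, 2008.
\bibitem[Vera and Banerjee(2021)]{vera}
A.~Vera and S.~Banerjee. The Bayesian prophet: A low-regret framework for online decision making. \emph{Management Science}, 67(3):1368--1391, 2021.
\end{thebibliography}

\appendix

\section{Hindsight marginal values and random walks}

In estimates for a single period $t$ and unit $j$, we drop these indices and write $W,\lambda,\hl,\gamma,R,p$. Probabilities are then conditional on $\F_{t-1}$, and statements about $\gamma$ and $R$ assume that $j$ is active. The variables $W$, $\hl$ and $p$ are conditionally independent, and $W$ is independent of the action.

\subsection{Proof of Proposition~\ref{prop:walk}}\label{app:walk}

We use backward induction, the case $t=T$ being immediate. The function $V_t(y)=\max_x\{-p_tx+V_{t+1}(y+x)\}$ is the sup-convolution of the concave sequence $V_{t+1}$ with the linear function of slope $p_t$ on $\{-1,0,1\}$. It is therefore concave. Its increments, starting from $y=-1$, are those of $V_{t+1}$ together with two copies of $p_t$, in decreasing order. Discarding the increments outside the feasible range gives
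\[
 W_{t-1}(j)=\operatorname{median}\{W_t(j+1),\ p_t,\ W_t(j-1)\},\qquad 1\le j\le B,
\]
and proves (a). If $p_t\le u$, this median exceeds $u$ exactly when $W_t(j+1)>u$. If $p_t>u$, it exceeds $u$ exactly when $W_t(j-1)>u$. This is one step of the walk. The values $2$ at $j=0$ and $-1$ at $j=B+1$ supply the boundary conditions in (b). \qed

\subsection{Random-walk estimates}\label{app:facts}

Under $\Pp_q$, let $S$ be a $\pm1$ walk from $0$ with upward probability $q$, and let $\sigma_j$ be its first visit to $-j$, for $j\ge1$. Put $\theta(q)=(q\wedge(1-q))/(q\vee(1-q))$. We use the following standard facts.
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em,itemsep=2pt,topsep=3pt]
\item \emph{Gambler's ruin.} $\Pp_q(\sigma_j<\infty)$ equals $\theta(q)^j$ for $q\ge1/2$, and equals $1$ otherwise.
\item \emph{Hitting time theorem.} $\Pp_q(\sigma_j=k)=(j/k)\,\Pp_q(S_k=-j)$.
\item \emph{Reflection.} $\Pp_{1/2}(\sigma_j>m)=\Pp_{1/2}(-j<S_m\le j)\asymp1\wedge(j/\sqrt{m+1})$. Also, by the central limit theorem, $\Pp_{1/2}(\sigma_j<n)\ge c$ for large $n$ and $j\le2\sqrt n$.
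\item \emph{Hoeffding's inequality.} $\Pp_q(\max_{k\le m}\pm(S_k-\E S_k)\ge x)\le e^{-x^2/(2m)}$ for either sign and $x\ge0$.
\end{enumerate}
Let $Q(q)$ be the $\Pp_q$-probability that $j+S$ reaches $0$ in fewer than $\tau$ steps without first visiting $B+1$. Proposition~\ref{prop:walk} says that
\[
 \Pp(W>u)=Q(F(u)).
\]
A walk that reaches $0$ after visiting $B+1$ has fallen by more than $\rho\tau$. The strong Markov property and (W4) therefore give
\begin{equation}\label{eq:Q}
 Q(q)\le\Pp_q(\sigma_j<\tau)\ \text{ for all }q,\qquad
 Q(q)\ge\Pp_q(\sigma_j<\tau)-e^{-\rho^2\tau/2}\ \text{ for }q\ge1/2.
\end{equation}
In particular, (W3) yields
\begin{equation}\label{eq:half}
 1-Q(1/2)\le Cj/\sqrt\tau.
\end{equation}

\subsection{Regular prices in quantile coordinates}

Let $F$ be regular. Put $h(z)=F^{-1}(1/2+z)$ for $|z|<1/2$, and $h(-1/2)=-1$. Let $\dist(x)$ be the distance from $x$ to $[a^-,a^+]$. Definition~\ref{def:regular} and the monotonicity and boundedness of $h$ give
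\begin{equation}\label{eq:edge}
 \dist(h(z))\asymp|z|^\alpha,\qquad\text{and hence}\qquad |F(x)-1/2|\le C\dist(x)^{1/\alpha}.
\end{equation}
Moreover, for fixed nonzero $s<s'$ of the same sign in $(-1/2,1/2)$,
\begin{equation}\label{eq:space}
 h(s'v)-h(sv)\ge cv^\alpha,\qquad 0<v\le1.
\end{equation}
This follows from the definition for small $v$, and from the density bound for all other $v$.

Set $Z=F(W)-1/2$. By Proposition~\ref{prop:walk}, we have $W=h(Z)$ almost surely, and $\Pp(Z>z)=Q(1/2+z)$ for $|z|<1/2$.

\begin{lemma}\label{lem:coupling}
Let $\mathcal E$ be exponential with mean one, and put $Z^*=\frac12\tanh(\mathcal E/(2j))\le\mathcal E/(4j)$.
\begin{enumerate}[label=$(\alph*)$]
\item There is a coupling with $Z\le Z^*$ and $\E(Z^*-Z)\le Cj/\tau$.
\item $\E Z^2\le C(1/j+j/\tau)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1), $\Pp(Z^*>z)=\Pp_{1/2+z}(\sigma_j<\infty)\ge\Pp(Z>z)$, which gives the coupling. Both bounds are trivial for $j>\rho\tau/2$. Otherwise let $m=\lfloor\rho\tau/2\rfloor\ge j$. The walk $j+S$ cannot reach $B+1$ in $m$ steps, so $Q(q)\ge\Pp_q(\sigma_j\le m)$. Therefore
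\[
 \E(Z^*-Z)\le\int_0^1\Pp_q(m<\sigma_j<\infty)\,dq
 \stackrel{(a)}{=}\sum_{k>m}\frac jk\int_0^1\Pp_q(S_k=-j)\,dq
 \stackrel{(b)}{\le}\sum_{k>m}\frac{j}{k(k+1)}=\frac j{m+1}.
\]
Here (a) is (W2), and (b) is the Beta integral $\int_0^1\binom ki q^i(1-q)^{k-i}\,dq=1/(k+1)$.

For the second moment, $\E(Z^+)^2\le\E(Z^*)^2\le j^{-2}$. If $j/m\le z<1/2$, then (W4) gives $\Pp(Z\le-z)\le\Pp_{1/2-z}(S_m>-j)\le e^{-mz^2/2}$. Hence $\E(Z^-)^2\le(j/m)^2+2/m$. Finally, $1/\tau\le(1/j+j/\tau)^2$.
\end{proof}

\section{Two consequences of the crossing identity}

Both lemmas hold for every feasible online policy. The first applies \eqref{eq:cross} to the whole horizon.

\begin{lemma}\label{lem:global}
Let $b_1,\ldots,b_B\in[1/2,\bar b]$ with $\bar b<1$, and let $f(1),\ldots,f(B)\ge0$. Put
\[
 w_j=\prod_{i=1}^j\frac{1-b_i}{b_i},\qquad G(j)=w_j\sum_{i=1}^j\frac{f(i)}{w_i}.
\]
Then, with a constant depending only on $\bar b$,
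\[
 \tot{f(j)}\le C\tot{G(j)\bigl[(b_j-\gamma_t(j))^++\one\{j=B\}\bigr]}.
\]
\end{lemma}

\begin{proof}
Let $e_j=\E\sum_tN_t(j)(b_j-\gamma_t(j))^+$. With $I=\{1,\ldots,T\}$, identity \eqref{eq:cross} gives $b_j(\nu_{j-1}+\nu_j)\le\nu_j+e_j$. Hence $w_{j-1}\nu_{j-1}\le w_j\nu_j+Cw_je_j$. Iterating up to $B$ yields
\[
 w_i(\nu_{i-1}+\nu_i)\le2w_B\nu_B+C\sum_{j\ge i}w_je_j.
\]
Multiply by $f(i)/w_i$, sum over $i$, and use $\nu_B\le\tot{\one\{j=B\}}$.
\end{proof}

The proof uses only that the inventory moves in $\{0,\ldots,B\}$ by at most one unit per period and ends where it started. It therefore also applies to the free space $B-y_t$.

For $n=1,2,4,\ldots$ with $n\le T$, define the block $\mathcal D_n=\{t:n\le\tau_t<2n\}$.

\begin{lemma}\label{lem:block}
Let $I\subseteq\mathcal D_n$ be a predictable interval. Suppose that $\gamma_t(j)\ge1/2-C_0/\sqrt n$ for all $t\in I$ and all active $j\le2\sqrt n$. Then, with a constant depending only on $C_0$ and $\rho$,
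\[
 \nu_y(I)\le C\sqrt n\;\Pp(I\ne\emptyset)\qquad\text{for all }y\le\sqrt n.
\]
\end{lemma}

\begin{proof}
Write $P=\Pp(I\ne\emptyset)$. Since $\sum_y\nu_y\le nP$, we may assume that $n$ is large, so that $2\sqrt n\le B$. By the same inequality, some level $J\in[\sqrt n,2\sqrt n]$ has $\nu_J\le2\sqrt nP$. For $j\le J$, identity \eqref{eq:cross} gives $\nu_{j-1}\le(1+C/\sqrt n)\nu_j+CP$. Iterate this at most $2\sqrt n$ times, starting from $J$.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. Let $T$ be large, and put $H=\lceil T^{1/(2r)}\rceil$ and $m_0=\lfloor T/2\rfloor$. We consider only periods $t\le m_0$, so that $\tau\ge T/2$. Note that $H^2/T\to0$.

\paragraph{Every decision at low inventory is costly.}
Let $j\le2H+1$ and $z=1/(20j)$. Lemma~\ref{lem:coupling} and Markov's inequality give
\[
 \Pp(Z\le z)\ge\Pp(\mathcal E\le1/5),\qquad
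 \Pp(Z\ge4z)\ge\Pp(Z^*\ge5z)-\frac{Cj}{z\tau}\ge\frac13-\frac{CH^2}{T}\ge\frac14,
\]
where we used $\Pp(Z^*\ge5z)=\bigl(\frac{2j-1}{2j+1}\bigr)^j\ge\frac13$. With probability $z$, the current price lies in $[h(2z),h(3z)]$. By \eqref{eq:space}, keeping the unit and giving it up then both have expected cost at least $cj^{-\alpha}$. Hence $R\ge cj^{-r}\ge cH^{-r}$. Writing $\nu_y=\nu_y(\{1,\ldots,m_0\})$, we obtain
\begin{equation}\label{eq:low}
 \sum_{y\le2H}\nu_y\le CH^r\Reg(\pi).
\end{equation}
In particular, some $k\in[H,2H]$ has $\nu_k\le CH^\alpha\Reg(\pi)$.

\paragraph{Upward bias at higher inventory is costly.}
Let $j>H$. By \eqref{eq:Q} and (W3),
\[
 \Pp(W\le a^-)\ge\Pp_{1/2}(\sigma_H>T)\ge cH/\sqrt T\ge cH^{-\alpha}.
\]
With probability at least $\gamma-1/2$, the unit is kept at a price $p\ge a^+$. This costs at least $\Delta$ when $W\le a^-$. Therefore $\gamma-1/2\le CH^\alpha R$.

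\paragraph{Counting the periods.}
For $I=\{1,\ldots,m\}$ with $m\le m_0$, identity \eqref{eq:cross} reads
\[
 \tfrac12\bigl(\nu_j(I)-\nu_{j-1}(I)\bigr)+\Pp(y_m\ge j)=\E\sum_{t\le m}N_t(j)\bigl(\gamma_t(j)-\tfrac12\bigr).
\]
Summing over $k<j\le J$, for any $J$ with $k<J\le B$, gives
\[
 \tfrac12\nu_J(I)+\E\bigl((y_m\wedge J)-k\bigr)^+\le\tfrac12\nu_k+CH^\alpha\Reg(\pi)\le C'H^\alpha\Reg(\pi)=:X.
\]
Thus $\nu_J\le2X$ for every $J>k$, and $\Pp(y_m>k+\sqrt T)\le X/\sqrt T$ for every $m\le m_0$. Split the first $m_0$ periods according to whether the inventory is at most $k$, in $(k,k+\sqrt T]$, or larger. With \eqref{eq:low}, this gives
\[
 m_0\le CH^r\Reg(\pi)+2X\sqrt T+X\sqrt T\le C\sqrt T\,H^\alpha\Reg(\pi).
\]
Hence $\Reg(\pi)\ge c\sqrt T\,H^{-\alpha}\ge cT^{1/(2r)}$. \qed

\section{Continuous prices: compensation, drift and regret}\label{app:cont}

We prove Theorem~\ref{thm:upper}(b) and (c). The variable $W$ is either constant or confined to $[0,1]$, so $\hl$ has variance at most $1/K_t\le\tau^{-2}$. Also, $\gamma=\E F(\hl)$ by Proposition~\ref{prop:main}(b), and $F$ is Lipschitz. Hence
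\begin{equation}\label{eq:sample}
 \E|\hl-\lambda|\le1/\tau,\qquad|\gamma-F(\lambda)|\le C/\tau.
\end{equation}
We need nothing else about sampling.

\subsection{Step 1: bound the compensation}

Let $\chi$ indicate that the unit is kept. It differs from $\one\{p<\lambda\}$ only if $|\lambda-p|\le|\hl-\lambda|$. Therefore
\[
 R=\E(W-p)^+-\E[(\lambda-p)\chi]
 \le\E(W-p)^+-\E(\lambda-p)^++\frac1\tau
 \le\E\bigl[(W-p)^+-(W-p)\one\{p\le a^-\}\bigr]+\frac1\tau.
\]
The last bracket vanishes almost surely unless $p$ lies between $W$ and $[a^-,a^+]$. Given $W$, this has probability $|Z|$, and the bracket is then at most $\dist(W)\le C|Z|^\alpha$. Thus $R\le C\E|Z|^r+1/\tau$. Lemma~\ref{lem:coupling}(b), Jensen's inequality and the bound $1/\tau\le\tau^{-r/2}\le j^{-r}+(j/\tau)^r$ give
\begin{equation}\label{eq:comp}
 R\le C\bigl(j^{-r}+(j/\tau)^r\bigr).
\end{equation}

\subsection{Step 2: bound the keeping probability from below}

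\begin{lemma}\label{lem:push}
There are constants $\kappa,\eta\in(0,1]$ and $C_1$, with $\kappa=1$ if $\alpha=1$ and $\kappa>\alpha$ otherwise, such that
\[
 \gamma\ge\frac12-\frac{Cj}\tau\qquad\text{and}\qquad
 \gamma\ge b_j-\frac{Cj}\tau-C\Delta\Bigl(\frac1j\wedge\frac{j^\alpha}{\sqrt\tau}\Bigr),
 \qquad\text{where }\ b_j=\frac12+\frac{(\kappa-C_1j^{-\eta})^+}{4j}.
\]
\end{lemma}

\begin{proof}
Let $z=F(\lambda)-1/2$ and $D=Z^*-Z$. Then $Z^-\le D$, and $\E D^\alpha\le C(j/\tau)^\alpha$ by Lemma~\ref{lem:coupling}(a) and Jensen's inequality. By \eqref{eq:edge}, we get $\lambda\ge a^--C(j/\tau)^\alpha$ and then $z\ge-Cj/\tau$. With \eqref{eq:sample}, this gives
\begin{equation}\label{eq:zplus}
 \gamma\ge\tfrac12+z^+-Cj/\tau,
\end{equation}
which contains the first claim. It also gives the second if $z\ge1/(4j)$, so assume $z<1/(4j)$.

Definition~\ref{def:regular} provides $0<c'\le c''$ and $\eta\in(0,1]$ such that
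\begin{equation}\label{eq:envelope}
 c'x^\alpha-Cx^{\alpha+\eta}\le h(x)-a^+\le c''x^\alpha+Cx^{\alpha+\eta},\qquad0<x<1/2.
\end{equation}
We can take $c'=c''$ if $\alpha=1$, and $c'/c''$ as close to $1$ as we wish otherwise. Define $\kappa_0\le1$ by $\kappa_0^\alpha=\Gamma(1+\alpha)c'/c''$. Then $\kappa_0=1$ if $\alpha=1$. If $\alpha<1$ we can arrange $\kappa_0>\alpha$, because strict log-convexity gives $1=\Gamma(1)<\Gamma(\alpha)^\alpha\Gamma(1+\alpha)^{1-\alpha}=\Gamma(1+\alpha)/\alpha^\alpha$.

Since $(Z^+)^\alpha\ge(Z^*)^\alpha-D^\alpha$, the bounds \eqref{eq:edge} and \eqref{eq:envelope} give
\[
 W-a^+\ge c'(Z^*)^\alpha-C(Z^*)^{\alpha+\eta}-CD^\alpha-\Delta\one\{Z\le0\}.
\]
Take expectations, using $(\tanh x)^\alpha\ge x^\alpha(1-x^2)$, $\E\mathcal E^\alpha=\Gamma(1+\alpha)$ and \eqref{eq:half}. The result is
\[
 \lambda-a^+\ge c'\Gamma(1+\alpha)(4j)^{-\alpha}-C\bigl\{j^{-\alpha-\eta}+(j/\tau)^\alpha+\Delta j/\sqrt\tau\bigr\}.
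\]
On the other hand, $\lambda\le h(x)$ for every $x>z^+$, so $\lambda-a^+\le c''(z^+)^\alpha+Cj^{-\alpha-\eta}$. Compare the two bounds, multiply by $(4j)^\alpha/c''$, and apply the map $x\mapsto(x^+)^{1/\alpha}$, which is Lipschitz on $(-\infty,1]$. We obtain
\[
 4jz^+\ge\kappa_0-C_1\bigl\{j^{-\eta}+(j^2/\tau)^\alpha+\Delta j^r/\sqrt\tau\bigr\}.
\]
If $\alpha=1$, put $\kappa=1$. Otherwise pick $\kappa\in(\alpha,\kappa_0)$ and use $C_1x^\alpha\le\kappa_0-\kappa+Cx$ at $x=j^2/\tau$. Since also $4jz^+\ge0$, in both cases
\[
 4jz^+\ge(\kappa-C_1j^{-\eta})^+-Cj^2/\tau-C\Delta\bigl(1\wedge(j^r/\sqrt\tau)\bigr).
\]
Substituting this into \eqref{eq:zplus} finishes the proof.
\end{proof}

\subsection{Step 3: control large inventories}

Put $L=1$ if $\Delta=0$, and $L=1+\log T$ if $\Delta>0$.

\begin{lemma}\label{lem:moment}
$\E y_{t-1}^2\le CL\tau_t$ for every $t$.
\end{lemma}

\begin{proof}
We first show that
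\begin{equation}\label{eq:pull}
 \gamma\le\frac12-\frac{j}{3\tau}+\frac{CL}j\qquad\text{for }j\le\tau.
\end{equation}
By \eqref{eq:sample}, it suffices to prove this for $F(\lambda)$. Lemma~\ref{lem:coupling} and \eqref{eq:edge} give $\E(W-a^+)^+\le Cj^{-\alpha}$, and hence $F(\lambda)\le1/2+C/j$. This proves \eqref{eq:pull} when $j^2\le AL\tau$, for any fixed $A$.

Now let $j^2>AL\tau$ and $v=j/\tau$. A walk with upward probability $1/2-2v/5$ drifts down by at most $4j/5$ in $\tau$ steps. So (W4) gives $\Pp(Z>-2v/5)\le e^{-j^2/(50\tau)}$, and
\[
 \lambda-h(-2v/5)\le(\Delta+Cv^\alpha)e^{-j^2/(50\tau)}+Cj^{-\alpha}
 \le v^\alpha\bigl\{(\Delta T+C)e^{-AL/50}+CA^{-\alpha}\bigr\}.
\]
The expression in braces tends to zero as $A\to\infty$, uniformly in $T$. For a large fixed $A$, \eqref{eq:space} therefore gives $\lambda\le h(-v/3)$. Thus $F(\lambda)\le1/2-v/3$, which proves \eqref{eq:pull}.

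At inventory $y=y_{t-1}\ge1$, feasibility gives $y\le\tau$, and $\E[x_t\mid\F_{t-1}]\le2\gamma_t(y)-1$. Hence
\[
 \E y_t^2\le\Bigl(1-\frac4{3\tau}\Bigr)\E y_{t-1}^2+C_2L
\]
for some constant $C_2$. For $\tau\ge2$, this turns the bound $\E y_{t-1}^2\le3C_2L\tau$ into $\E y_t^2\le3C_2L(\tau-1)$. The lemma follows by induction from $y_0=0$.
\end{proof}

\subsection{Step 4: sum over the horizon}

Apply Lemma~\ref{lem:global} with $f(j)=j^{-r}$ and the numbers $b_j\in[1/2,3/4]$ of Lemma~\ref{lem:push}. Since $\log\frac{1-b_j}{b_j}=-\kappa/j+O(j^{-1-\eta})$, we have $w_j\asymp j^{-\kappa}$. Therefore
\[
 G(j)\le Cj^{-\kappa}\sum_{i\le j}i^{\kappa-\alpha-1}\le C\ell j^{-\alpha},
\]
where $\ell=1$ if $\alpha<1$, and $\ell=\log T$ if $\alpha=1$. Also $\one\{j=B\}\le j/(\rho\tau)$. Combining this with \eqref{eq:comp} and Lemma~\ref{lem:push} gives
\begin{equation}\label{eq:total}
 \Reg(\STARS)\le C\tot{(j/\tau)^r}+C\ell\tot{j^{1-\alpha}/\tau}+C\ell\Delta\tot{j^{-r}\wedge\tau^{-1/2}}.
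\end{equation}

An active unit has $j\le y_{t-1}+1$. By Lemma~\ref{lem:moment} and Jensen's inequality, the first two terms are at most $C\ell L\sum_{\tau\le T}\tau^{-r/2}$. This is $O(L\log^2T)$ if $\alpha=1$, and $O(LT^{(1-\alpha)/2})$ if $\alpha<1$. Part (b) follows, since there $\Delta=0$ and $L=1$.

If $\Delta>0$, the same two terms are $O(T^{1/(2r)})$. For the third term, the first bound in Lemma~\ref{lem:push} lets us apply Lemma~\ref{lem:block} with $I=\mathcal D_n$. Separating $j\le\sqrt n$ from $j>\sqrt n$, the contribution of this block to $\tot{j^{-r}\wedge\tau^{-1/2}}$ is at most
\[
 C\sqrt n\sum_{j\ge1}\bigl(j^{-r}\wedge n^{-1/2}\bigr)+2n^{1-r/2}\le Cn^{1/(2r)}.
\]
Summing over dyadic $n\le T$ bounds \eqref{eq:total} by $C\ell T^{1/(2r)}$, which is part (c). \qed

\section{Finite atomic prices: the median edges control the regret}\label{app:atomic}

We prove Theorem~\ref{thm:upper}(a). For an atom $z$, write $F_<(z)=\Pp(p<z)$ and
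\[
 P_z^+=\Pp(W>z)=Q(F(z)),\qquad P_z^-=\Pp(W<z)=1-Q(F_<(z)),\qquad m_z=(P_z^+\wedge P_z^-)+\tau^{-2}.
\]
Because the support is finite, $F_<(a^-)<1/2<F(a^+)$. Put $\theta_+=\theta(F(a^+))$ and $\theta_-=\theta(F_<(a^-))$. Both lie in $[0,1)$.

\subsection{Step 1: sampling and tail estimates}

\begin{lemma}\label{lem:cheb}
For every atom $z$, we have $P_z^+\,\Pp(\hl\le z)+P_z^-\,\Pp(\hl\ge z)\le Cm_z$. Consequently, $R\le C\sum_zm_z$.
\end{lemma}

\begin{proof}
If $j>T-t$, then $W=\hl=-1$ and both products vanish. Otherwise $W$ takes values in the support. Choose $\delta\in(0,1]$ no larger than the distance between any two atoms. If $\delta P_z^+\le2P_z^-$, then $P_z^+\le Cm_z$. If not, $W-z$ has mean at least $\delta P_z^+-P_z^-\ge\delta P_z^+/2$ and second moment at most $2P_z^+$. Chebyshev's inequality then gives
\[
 P_z^+\,\Pp(\hl\le z)\le\frac8{\delta^2K_t}\le\frac{C}{\tau^2}.
\]
The second product is symmetric. To bound $R$, condition on $p=z$ and use Proposition~\ref{prop:main}(b).
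\end{proof}

\begin{lemma}\label{lem:tails}
The following hold for $1\le j\le B$.
\begin{enumerate}[label=$(\alph*)$]
\item $\theta_+^j\,\Pp(\hl\le a^+)\le Cm_{a^+}$ and $\theta_-^{B+1-j}\,\Pp(\hl\ge a^-)\le Cm_{a^-}$.
\item $m_z\le\theta(F(z))^j+\tau^{-2}$ for atoms $z\ge a^+$.
\item $m_z\le\theta(F_<(z))^{B+1-j}+C\tau^{-2}$ for atoms $z<a^-$, and $m_{a^-}\le C\tau^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q=F(a^+)$, (W4) gives $\Pp_q(\tau\le\sigma_j<\infty)\le\sum_{k\ge\tau}\Pp_q(S_k\le0)\le C\tau^{-2}$. Hence $P^+_{a^+}\ge\theta_+^j-C\tau^{-2}$ by (W1) and \eqref{eq:Q}. For $q=F_<(a^-)$, the walk $j+S$ reaches $B+1$ with probability $\theta_-^{B+1-j}$, and does so after visiting $0$ with probability at most $\theta_-^{B+1}$. Hence $P^-_{a^-}\ge\theta_-^{B+1-j}-C\tau^{-2}$. Lemma~\ref{lem:cheb} now gives (a). Part (b) follows from (W1).

For (c), let $z\le a^-$ and $q=F_<(z)$, and fix $d$ with $(1-2F(z))^+<d<1-2q$. If $j\ge d\tau$, then $P_z^+\le C\tau^{-2}$ by (W4). If $j<d\tau$, then (W1) and (W4) give
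\[
 P_z^-\le\theta(q)^{B+1-j}+\Pp_q(S_{\tau-1}>-j)\le\theta(q)^{B+1-j}+C\tau^{-2}.
\]
For $z=a^-$ we have $F(z)\ge1/2$, so we may take $d\le\rho/2$. Then $B+1-j\ge\rho\tau/2$ in the last display, and its right side is $O(\tau^{-2})$.
\end{proof}

\subsection{Step 2: reduce to the median edges}

Suppose $z>a^+$ is an atom, so that $s=\theta(F(z))<\theta_+$. Apply Lemma~\ref{lem:global} with $f(j)=s^j$ and $b_j=F(a^+)<1$. Then $w_j=\theta_+^j$ and $G(j)\le C\theta_+^j$. The unit is kept whenever $p\le a^+<\hl$, so
\begin{equation}\label{eq:keep}
 \gamma\ge F(a^+)-\Pp(\hl\le a^+).
\end{equation}
Lemma~\ref{lem:tails}(a) and the bound $\theta_+^B\le C\tau^{-2}$ give $\tot{s^j}\le C\tot{m_{a^+}}$. By Lemma~\ref{lem:tails}(b), it follows that $\tot{m_z}\le C\tot{m_{a^+}}$.

For an atom $z<a^-$, apply the same argument to $B-y_t$. This replaces $j$ by $B+1-j$ and $\gamma$ by $1-\gamma$, which is at least $1-F_<(a^-)-\Pp(\hl\ge a^-)$. Since $\theta(F_<(z))<\theta_-$, we obtain $\tot{m_z}\le C\tot{m_{a^-}}$. Lemma~\ref{lem:tails}(c) gives $\tot{m_{a^-}}\le C$, and so
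\[
 \Reg(\STARS)\le C+C\tot{m_{a^+}}.
\]
If $\Delta=0$, then $a^+=a^-$ and the regret is bounded. It is also bounded if $\theta_+=0$, by Lemma~\ref{lem:tails}(b).

From now on, assume $\Delta>0$ and $\theta_+>0$. Then $F(a^-)=F_<(a^+)=1/2$, and \eqref{eq:half} gives $m_{a^+}\le Cg+\tau^{-2}$, where $g=\theta_+^j\wedge(j/\sqrt\tau)$. It remains to prove $\tot g\le C\log T$.

\subsection{Step 3: a block that reaches low inventory has logarithmic cost}

Blocks $\mathcal D_n$ with bounded $n$ contribute a constant to $\tot g$, so let $n$ be large. Let $I_n$ be the part of $\mathcal D_n$ that begins with its first period $t$ satisfying $y_{t-1}\le\sqrt n$. This is a predictable interval. Write $P_n=\Pp(I_n\ne\emptyset)$ and $\nu_y=\nu_y(I_n)$.

For $j\le2\sqrt n$, \eqref{eq:Q} and (W3) give $P^+_{a^-}\ge c$. By Lemmas~\ref{lem:cheb} and~\ref{lem:tails}(c), it follows that $\gamma\ge1/2-\Pp(\hl\le a^-)\ge1/2-Cn^{-2}$. Lemma~\ref{lem:block} therefore gives
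\begin{equation}\label{eq:local}
 \nu_y\le C\sqrt n\,P_n\qquad\text{for }y\le\sqrt n.
\end{equation}

For a large constant $A$, let $H$ be the largest nonnegative integer with $\theta_+^H\ge AH/\sqrt n$. Then $H\le C\log n\le\sqrt n$. For $1\le j\le H$, Lemma~\ref{lem:tails}(a) gives $\Pp(\hl\le a^+)\le Cj/(\theta_+^j\sqrt n)\le C/A$. By \eqref{eq:keep}, we can fix $A$ so that $\gamma\ge1/2+c$ for these units. Identity \eqref{eq:cross} then gives $c(\nu_{j-1}+\nu_j)\le\frac12(\nu_j-\nu_{j-1})+P_n$. Summing over $j\le H$ and using \eqref{eq:local},
\[
 \sum_{j=1}^H(\nu_{j-1}+\nu_j)\le C(\nu_H+HP_n)\le C\sqrt n\,P_n.
\]
Within $\mathcal D_n$, a unit $j\le\sqrt n$ can be active only during $I_n$. Splitting the units at $H$ and at $\sqrt n$, the contribution of $\mathcal D_n$ to $\tot g$ is therefore at most
\begin{equation}\label{eq:blockcost}
 C\sqrt n\,P_n\Bigl(\frac H{\sqrt n}+\sum_{j>H}\theta_+^j\Bigr)+2n\theta_+^{\sqrt n}
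 \le CP_n\log n+2n\theta_+^{\sqrt n},
\end{equation}
where we used $\theta_+^{H+1}<A(H+1)/\sqrt n$.

\subsection{Step 4: few blocks reach low inventory}

We finish by showing that $\sum_nP_n\le C$. Let $S$ now be the fair walk that steps up in period $t$ if $p_t\le a^-$ and down otherwise. Call period $s$ a \emph{miss} if $p_s\le a^-$ and the policy does not buy. In every other period, $x_s\ge S_s-S_{s-1}$. Call a miss \emph{regretted} if $S_k\le S_s-y_s-1$ for some $k\in(s,T]$.

At a miss, the index $j=y_s+1$ belongs to $\{y_{s-1},y_{s-1}+1\}$ and satisfies $\hl_s(j)\le a^-$. For each of these two possible indices, \eqref{eq:Q} and Lemmas~\ref{lem:cheb} and~\ref{lem:tails}(c) give
\[
 \Pp(\hl\le a^-)\,\Pp_{1/2}(\sigma_j<\tau_s)\le\Pp(\hl\le a^-)\,P^+_{a^-}+e^{-\rho^2\tau_s/2}\le C\tau_s^{-2}.
\]
This includes $j=B+1$, for which $P^+_{a^-}=0$. So period $s$ is a regretted miss with probability at most $C\tau_s^{-2}$.

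Suppose $I_n$ is nonempty and begins at $t$. By (W3), with conditional probability at least $c$ there is $k\in[t,T]$ with $S_k\le S_{t-1}-y_{t-1}-1$. On this event, there are two cases.
\begin{itemize}[topsep=3pt,itemsep=2pt]
\item There is a last miss $s<t$. Then $y_{t-1}\ge y_s+S_{t-1}-S_s$, so $s$ is a regretted miss with $\tau_s\ge n$. The probability that such a miss exists is at most $C/n$.
\item There is no miss before $t$. Then $y_{t-1}\ge S_{t-1}-S_s$ for all $0\le s<t$, so $S_k<\min_{s<t}S_s$. Thus $S$ attains its minimum over $[0,T]$ during the last $2n$ periods.
\end{itemize}
Apply (W3) to the walk run forward and backward from a time $i$. It shows that the minimum is attained at $i$ with probability at most $C/\sqrt{(i+1)(T-i+1)}$. Summing over $i>T-2n$, the second case has probability at most $C\sqrt{n/T}$; this bound is trivial for $n>T/4$. Hence
\[
 P_n\le C\bigl(1/n+\sqrt{n/T}\bigr).
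\]
The right side has a bounded sum over dyadic $n\le T$. Summing \eqref{eq:blockcost} now gives $\tot g\le C\log T$, which completes the proof of Theorem~\ref{thm:upper}. \qed

\end{document}
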